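\documentclass[reprint,amsmath,amssymb,prapplied]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\begin{document}

\title{High-$Q$ superconducting resonators with graded edges, beyond the interface-loss limit of the coplanar waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superconducting quantum processors need low-loss elements that fit into limited space and can be made with production tools. Coplanar waveguide (CPW) resonators from a 200\,mm semiconductor line reach single-photon quality factors above $10^6$, limited by two-level systems. We ask how far such a process can be taken by changing only the mask. In the standard thin-layer model of interface loss, we determine the smallest loss of any single-layer line of given width, with any number of strips, to leading order and with the exact constant. Wide CPWs do not attain it. We construct lines that do, by replacing every edge with a grating of guard strips at graded potentials. Their interface-limited quality factor grows in proportion to the half-width $b$, while that of a CPW grows at most as $b/\ln b$. For 350\,nm features and $b=220\,\mu$m, they beat every symmetric CPW of equal width by a factor of at least 1.3 at both substrate interfaces. In addition, we give a termination that makes the required potentials the fundamental symmetric mode. All results are analytical, and no devices were fabricated or simulated.
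\end{abstract}
\maketitle

\section{Introduction}

Scaling up superconducting circuits requires low microwave loss from processes that are compatible with industrial manufacturing \cite{vandamme}. Arlt \emph{et al.} \cite{arlt} obtained single-photon quality factors of up to $1.3\times10^6$ for Nb and Ta CPW resonators made on production tools with 350\,nm lithography. Their loss is dominated by two-level systems (TLS), which are commonly located at the interfaces \cite{mcrae}. Values near or above $10^7$ have been measured in TiN spirals \cite{tominaga} and Ta transmons \cite{bland}. Interface participation is known in closed form for simple geometries \cite{murray,martinis} and has been optimized numerically over selected shapes \cite{eun,sesq}. Most recently, Yaker and Dirnegger \cite{yaker} validated an edge-cutoff formula for it against field calculations and obtained an estimated floor, which they note is not a bound on the participation itself. Widening a resonator always helps, so the relevant question is how low the loss can be at a given width.

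Here we answer this question for single-layer transmission lines. We prove a lower bound that holds for all numbers, positions and potentials of strips, and we construct layouts that attain it to leading order. The construction builds on an old idea. Guard rings spread the edge field of high-voltage junctions \cite{kao}, subdivided edges reduce conductor loss \cite{hidaka}, side rails relieve current crowding in superconducting strips \cite{gurevich,rails}, and spirals distribute a voltage over many turns \cite{tominaga}. Conformal maps for multiconductor lines are also established \cite{bertazzi}. To our knowledge, the sharp bound, the exactly solvable grating and the resulting change in the scaling of $Q$ are new. They improve on the resonators of Ref.~\cite{arlt} within a model, and we claim no measured record.

\section{Single-layer lines with minimal interface loss}

\paragraph{Layouts and loss model.}
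A \emph{layout} is a cross-section of infinitely thin metal on a dielectric half-space, with slots $(x_1,x_2),\dots,(x_{2M-1},x_{2M})$ inside $[-b,b]$. The two outer conductors are grounded, and the strips between them have arbitrary potentials, not all zero. Every slot and strip is at least $\ell$ wide.

The potential is even in the normal coordinate $y$, so it does not depend on the substrate permittivity $\epsilon_s$. With $z=x+iy$, the function $q=(E_x-iE_y)^2$ is holomorphic for $y>0$, nonnegative on the slots and nonpositive on the metal. By reflection it extends across the real axis, and finite energy allows at most simple poles at the edges. The ground planes make the potential $O(1/|z|)$, so that $q=O(z^{-4})$. Hence
\begin{equation}\label{q}
q=\sum_j\frac{r_j}{z-x_j},\qquad \sum_j r_jx_j^p=0\quad(p=0,1,2),
\end{equation}
with $r_j=(-1)^{j+1}|r_j|$. We call $|r_j|$ the intensity of edge $j$ and define
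\begin{align}
U&=\iint_{y>0}|q|\,dA,\qquad S=\sum_j|r_j|,\nonumber\\
B&=\lim_{\varepsilon\to0}\Big[\int_{\min_j|x-x_j|>\varepsilon}|q|\,dx+2S\ln\frac{\varepsilon}{\rho}\Big].\label{B}
\end{align}
Thus $B$ is the surface integral of $|E|^2$, with its logarithmic divergence cut off at a length $\rho$. Our figure of merit is $\Lambda=B/U$.

Since the principal value of $\int q\,dx$ vanishes, metal and slots each contribute half of $B$. A layer of thickness $t_i$ therefore has participation $F_i=\kappa_it_i\Lambda(\rho_i)/2$. For the metal--substrate (MS), substrate--air (SA) and metal--air (MA) layers, $(\epsilon_s+1)\kappa_i$ equals $\epsilon_s^2/\epsilon_{\rm MS}$, $\epsilon_{\rm SA}$ and $1/\epsilon_{\rm MA}$. The unsaturated TLS loss is $\sum_iF_i\tan\delta_i$. Lowering $\Lambda$ at all three cutoffs thus lowers the loss, whatever the loss tangents are.

This is the model of Refs.~\cite{murray,martinis,yaker}, in which the edge profile enters only through $\rho$. For films on silicon, Table~I of Ref.~\cite{yaker} gives $u=\ln(1\,\mu{\rm m}/\rho)$ between about 4.0 and 5.6 for MS and SA, and between 10.4 and 13.3 for MA.

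\paragraph{Guard gratings.}
An ordinary edge at the origin has $q\propto1/z$. We replace $1/z$ by
\begin{equation}\label{G}
G_N(z)=\frac{\prod_{n=0}^{N-2}(z-s_n-\ell)}{\prod_{n=0}^{N-1}(z-s_n)}=\sum_{n=0}^{N-1}\frac{w_n}{z-s_n},
\end{equation}
where $s_n=(2n-N+1)\ell$. The residues are $w_n=\gamma_n\gamma_{N-1-n}$ with $\gamma_n=\binom{2n}{n}4^{-n}$, and they sum to one. Let $k_*=\sqrt2-1$, $c=b-(N_2-1)\ell$ and $a=k_*c$, and assume $N_1\ell,N_2\ell\le c/10$. The \emph{graded line} is defined by
\begin{equation}\label{design}
\begin{split}
q=-&G_{N_2}(z+c)\,G_{N_1}(z+a)\\
&\times G_{N_1}(z-a)\,G_{N_2}(z-c).
\end{split}
\end{equation}
All zeros and poles are real. Therefore $\sqrt q$ is holomorphic for $y>0$, real where $q>0$, imaginary where $q<0$, and $O(z^{-2})$. It is the exact field of a layout with metal wherever $q<0$, and its integrals over the slots give the required voltages.

The mask is a CPW in which each edge has become $N_i-1$ guard strips, with lines and spaces of width $\ell$. Each guard strip has one singular edge and one edge at which the field vanishes. The intensity of the original edge is shared among $N_i$ edges in the proportions $w_n$.

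\paragraph{Performance benchmarking.}
Let $\theta_4(\tau)=\sum_{n\in\mathbb Z}(-1)^ne^{-\pi\tau n^2}$ and
\begin{equation}
\sigma=\frac{4}{\pi^2\,\theta_4^4(1/\sqrt2)}=1.0762.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $\ell\ge15\rho$, $b\ge2\ell$ and $L=\ln(\ell/\rho)$.}

(i) \emph{Every layout satisfies $2S/U\ge\sigma/b$ and}
\begin{equation}\label{lower}
b\Lambda\ge\sigma(L-\ln\pi).
\end{equation}

(ii) \emph{Every symmetric CPW satisfies}
\begin{equation}\label{cpwlower}
b\Lambda\ge\sigma\ln\frac{(6-4\sqrt2)\,b}{\rho}.
\end{equation}

(iii) \emph{With an absolute constant $C$, some layout satisfies}
\begin{equation}\label{upper}
b\Lambda\le\sigma(L+\ln L+C).
\end{equation}
\emph{For $b\ge20\ell L$ it can be taken to be a graded line.}
\medskip

The minimum of $b\Lambda$ is therefore $\sigma L\,[1+O(\ln L/L)]$, uniformly in $b$. Grading replaces the device width in the logarithm by the lithographic resolution, and the gain over every symmetric CPW is unbounded as $b$ grows.

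\begin{table*}
\caption{Graded lines with $\ell=350$\,nm, from Eq.~\eqref{explicit}. The quantities $\bar W_i$, $W_i^+$ and $D_i$ are given in units with $c=1$. The last two columns are lower bounds on the gain $\Lambda_{\rm CPW}/\Lambda$ at equal width, for $u=4$, 5.3 and 13. They refer to a CPW with the proportions of Ref.~\cite{arlt} and, through Eq.~\eqref{cpwlower}, to any symmetric CPW. A dash means that the bounds do not decide the comparison.}\label{tab}
\begin{tabular}{cc|ccc|c|cc}
$b$ ($\mu$m)&$N_1,N_2$&$\bar W_1,\ W_1^+$&$\bar W_2,\ W_2^+$&$D_1,\ D_2$&$b\Lambda\le$&gain, $k=5/11$&gain, any $k$\\
\hline\hline
11&2, 1&1.4677, 1.4774&0.6079, 0.6079&0.3560, 0.8293&$1.104(u+1.123)$&1.06, 1.04, 1.01&1.01, 1.00, --\\
55&12, 4&1.4841, 1.5063&0.6114, 0.6465&0.3706, 0.8539&$1.175(u+1.317)$&1.24, 1.17, 1.04&1.19, 1.14, 1.01\\
220&50, 16&1.4896, 1.5145&0.6129, 0.6570&0.3735, 0.8601&$1.188(u+1.290)$&1.47, 1.36, 1.11&1.42, 1.32, 1.09\\
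\hline
\end{tabular}
\end{table*}

Table~\ref{tab} lists explicit designs. The resonators of Ref.~\cite{arlt} have a 10\,$\mu$m center conductor and 6\,$\mu$m gaps, so $b=11\,\mu$m and their center-to-total width ratio is $k=5/11$. At these proportions, Eq.~\eqref{cpw} below gives
\begin{equation*}
b\Lambda=1.0816\,[u+\ln(b/\mu{\rm m})-0.830].
\end{equation*}
At the original width, one guard strip on each side of the center conductor gains only a few percent. At $b=220\,\mu$m, the graded line has at least 18 times less loss than the original at every interface. Widening alone accounts for a factor of 13 to 17, and grading supplies the rest.

The etch-treated Ta films of Ref.~\cite{arlt} have a TLS loss of $7.6\times10^{-7}$. If all of it is interface loss, the widest design projects to a TLS-limited quality factor above $2.3\times10^7$. If their power-independent loss of $1.5\times10^{-7}$ stays unchanged, the total is $Q_{\rm i}\approx5\times10^6$.

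\paragraph{Analysis of the CPW.}
We now prove the theorem, starting from a closed form for $B$. We have $B=2\int_{\rm slots}q\,dx$, with the cutoff of Eq.~\eqref{B}. Integrating Eq.~\eqref{q} term by term gives
\begin{equation}\label{closed}
B=2\sum_j|r_j|\ln\frac{d_j}{\rho},\qquad
d_j=\prod_{m\ne j}|x_m-x_j|^{(-1)^{m-j+1}}.
\end{equation}
For a CPW with edges at $\pm kb$ and $\pm b$, we take $q=[(z^2-k^2b^2)(b^2-z^2)]^{-1}$. Then $U=2KK'/b^2$, where $K$ and $K'$ are the complete elliptic integrals of modulus $k$. With $g=k(1-k)KK'$ and $\tilde k=(1-k)/(1+k)$, we find $2S/U=1/(bg)$ and
\begin{equation}\label{cpw}
b\Lambda=\frac1g\Big[\ln\frac{2\tilde kb}{\rho}+\frac{\ln k}{1+k}\Big].
\end{equation}
This is the formula of Ref.~\cite{murray} for $\rho=t/(2e)$.

To optimize $k$, put $\tau=K'/K$. We use the following standard identities \cite{dlmf}:
\begin{gather*}
kK'=\tfrac\pi2\theta_4^2(1/\tau),\qquad(1-k)K=\tfrac\pi2\theta_4^2(\tau/2),\\
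k=k'(1/\tau),\qquad\tilde k=k'(\tau/2),\\
\theta_4(\tau)=\prod_{n\ge1}\tanh\frac{n\pi\tau}2,\qquad
k'(\tau)=\prod_{n\ \rm odd}\tanh^4\frac{n\pi\tau}2.
\end{gather*}
With $T_n=\tanh(n\pi/2\tau)\tanh(n\pi\tau/4)$, they give
\begin{equation*}
g=\frac{\pi^2}4\prod_{n\ge1}T_n^2,\qquad k\tilde k=\prod_{n\ \rm odd}T_n^4.
\end{equation*}
The function $\ln\tanh e^s$ is concave, because its derivative $2e^s/\sinh(2e^s)$ decreases. The two arguments in $T_n$ have a fixed product, so every $T_n$ is largest when they are equal. This happens at $\tau=\sqrt2$, where $k=\tilde k=k_*$. The resulting inequality for $\theta_4$ is known \cite{faulhuber}. Keeping the odd factors and bounding the even ones, we obtain
\begin{equation}\label{gmax}
g\le Y/\sigma,\qquad Y=\sqrt{k\tilde k}/k_*\le1,
\end{equation}
with equality at $k=k_*$.

The bracket in Eq.~\eqref{cpw} is at least $\ln(2k\tilde kb/\rho)$. For center width $w$ and gap $w'$ we have $2k\tilde kb=ww'/(w+w')\ge\ell/2$, so this logarithm exceeds 2. Thus $b\Lambda\ge\sigma Y^{-1}\ln(2k_*^2Y^2b/\rho)$. The right-hand side decreases with $Y$ wherever the logarithm exceeds 2. Setting $Y=1$ proves (ii), since $2k_*^2=6-4\sqrt2$.

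\paragraph{Analysis of arbitrary layouts.}
Fix the edges and consider all real vectors $(r_j)$ with $S\le1$ that obey the three constraints in Eq.~\eqref{q}. They form a polytope. On it $U$ is convex, so $U/S$ is largest at a vertex.

A vertex has at most four nonzero entries. Otherwise some nonzero perturbation supported on those entries would preserve the three constraints and also $\sum_j{\rm sgn}(r_j)r_j$, and could be applied with either sign. By the Vandermonde determinant, a vertex also has at least four nonzero entries. It therefore suffices to consider $q\propto1/\prod_{i=1}^4(z-e_i)$ with $-b\le e_1<\dots<e_4\le b$.

The ratio $U/S$ scales as a length, so we may stretch to $e_1=-b$ and $e_4=b$, and then set $b=1$. For suitable $|s|<1$ and $k$, the map $m(z)=(z+s)/(1+sz)$ sends $(-1,-k,k,1)$ to $(e_1,\dots,e_4)$. The function $\hat q=q(m(z))\,m'(z)^2$ is then proportional to the squared field of a symmetric CPW, and it has the same $U$. At a pole $e$ of $\hat q$, the residues are related by $r=\hat r/m'(e)$. Pairing the poles $\pm e$ gives
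\begin{equation*}
S=\sum_e|\hat r_e|\frac{(1+se)^2}{1-s^2}=\sum_e|\hat r_e|\frac{1+s^2e^2}{1-s^2}\ge\hat S.
\end{equation*}
Together with Eq.~\eqref{gmax}, this proves $2S/U\ge\sigma/b$.

Next, let $\psi(x)={\rm sgn}(r_j)\,{\rm sgn}(x-x_j)$ for $|x-x_j|<\ell/2$, and $\psi=0$ elsewhere. These intervals are disjoint, so $|q|\ge\psi q$. Integration gives
\begin{equation*}
B\ge\sum_j|r_j|\Big[2\ln\frac{\ell}{2\rho}+\sum_{m\ne j}\ln\Big(1-\frac{\ell^2}{4(x_m-x_j)^2}\Big)\Big].
\end{equation*}
We have $|x_m-x_j|\ge|m-j|\ell$, and Wallis' product is $\prod_{n\ge1}(1-1/4n^2)=2/\pi$. Hence $B\ge2S\ln(\ell/\pi\rho)$, which completes the proof of (i).

\paragraph{Analysis of the graded line.}
We need two properties of $G_N$. First, Eq.~\eqref{G} gives
\begin{equation}\label{Gid}
G_N(z)^2\,(z^2-N^2\ell^2)=\prod_n\Big[1-\frac{\ell^2}{(z-s_n)^2}\Big].
\end{equation}
For real $x$ with $|x|>N_i\ell$, it follows that
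\begin{equation}\label{Gbound}
\frac1{|x|}\le|G_{N_i}(x)|\le\frac1{R_i(x)},\qquad R_i(x)=\sqrt{x^2-N_i^2\ell^2}.
\end{equation}
The left inequality is Jensen's inequality for the symmetric weights $w_n$.

Second, $Nw_n$ is the integral of the arcsine density $\varrho(t)=1/(\pi\sqrt{t(1-t)})$ against the probability density $N\binom{N-1}{n}t^n(1-t)^{N-1-n}$. These $N$ densities average to one. Thus $Nw_n\ge2/\pi$, and convexity of $x\ln x$ bounds the entropy:
\begin{equation}\label{entropy}
H_N=-\sum_nw_n\ln w_n\ge\ln N-\!\int_0^1\!\varrho\ln\varrho\,dt=\ln\frac{\pi N}4.
\end{equation}

The two gratings at $x>0$ extend between $x_1^\pm=a\pm(N_1-1)\ell$ and between $x_2^\pm=c\pm(N_2-1)\ell$. On grating $i$, the other three factors of $|q|$ have a product of at most $W_i(x)$, where
\begin{align*}
W_1(x)&=[R_1(x+a)R_2(c-x)R_2(c+x)]^{-1},\\
W_2(x)&=[R_1(x-a)R_1(x+a)R_2(x+c)]^{-1}.
\end{align*}
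Both functions are log-convex. Let $\bar W_i$ be the mean and $W_i^+$ the larger of the two values $W_i(x_i^\pm)$.

Consider the pole $x_j$ of weight $w_n$ in grating $i$. It has $|r_j|\le w_nW_i(x_j)$. In the product $d_j$ of Eq.~\eqref{closed}, its own grating contributes exactly $w_n$. The grating whose position in the sequence $-c,-a,a,c$ differs by two contributes $|G|$, and the other two contribute $1/|G|$ each. By Eq.~\eqref{Gbound}, $d_j/w_n$ is at most
\begin{equation*}
\frac{(x+a)(c-x)}{R_2(x+c)}\ \ (i=1),\qquad\frac{(x-a)(x+c)}{R_1(x+a)}\ \ (i=2),
\end{equation*}
evaluated at $x=x_j$. The first expression decreases on its grating, because $c^2-x^2<2c(x+a)$ there. The second increases, because $R_1(x+a)^2>x^2-a^2$. Let $D_1$ be the value of the first at $x_1^-$, and $D_2$ that of the second at $x_2^+=b$. Then $d_j\le w_nD_i$.

Since $D_i>c/3$ and $w_n\ge2/(\pi N_i)$, we have $w_nD_i>\rho$. Pairing the equal weights at $\pm s_n$ and using the convexity of $W_i$ now gives $B\le4\sum_i\bar W_i[\ln(D_i/\rho)-H_{N_i}]$. The Appendix supplies a lower bound on $U$, and together they yield
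\begin{equation}\label{explicit}
\Lambda\le\frac{2\sum_{i=1}^2\bar W_i\,[\ln(D_i/\rho)-H_{N_i}]}{K_*K_*'/c^2-\sum_{i=1}^2W_i^+A_{N_i}}.
\end{equation}
Here $K_*K_*'=3.8295$ is the value of $KK'$ at $k_*$, and
\begin{equation}\label{A}
A_1=0,\qquad A_2=\alpha\ell,\qquad A_N\le\alpha N\ell,
\end{equation}
with $\alpha=4\pi[\Gamma(\frac34)/\Gamma(\frac14)]^2=1.4355$. The denominator is positive, since $W_1^++W_2^+<3/c^3$ and $N_i\ell\le c/10$.

Equation~\eqref{explicit} shows the mechanism. Splitting an edge subtracts the entropy of its intensities from the logarithm, at a relative cost of order $N\ell/b$. Table~\ref{tab} follows by substitution, with $H_1=0$, $H_2=\ln2$ and Eq.~\eqref{entropy} for larger $N$.

To prove (iii) for $b\ge20\ell L$, choose $N_1=N_2=N=\lfloor b/(20\ell L)\rfloor$. Then $N\ell/c=O(1/L)$. The quantities $\bar W_i$, $D_i$ and the denominator differ from their CPW values by factors $1+O(1/L)$. Consequently
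\begin{equation*}
b\Lambda\le\sigma\,[1+O(1/L)]\Big[\ln\frac{b}{N\rho}+O(1)\Big],
\end{equation*}
and $b/N\le40\ell L$ gives Eq.~\eqref{upper}. For $2\ell\le b<20\ell L$, the plain CPW with $k=k_*$ already satisfies Eq.~\eqref{upper}, by Eq.~\eqref{cpw}. This completes the proof.

\section{Mode selection by an inductive termination}

The guard strips carry net charge, so they cannot be left floating. Their potentials can be set by the resonator itself, without any external bias.

\paragraph{Design.}
We consider mirror-symmetric modes of a line of length $d$ with one open end. As in a CPW, antisymmetric modes decouple from them. Number the slots at $x>0$ outward and let $v_m$ be their voltages. Let $(\hat Cv)_m$ be the charge per length enclosed between slot $m$ and its mirror image. The matrix $\hat C$ is symmetric and positive definite.

All its entries are positive as well. A unit voltage across one pair of slots puts the conductors inside at potential one and those outside at zero. By the maximum principle, the former are positively charged and the latter negatively. Since the total charge vanishes, every enclosed charge is positive.

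The voltages $v^*$ of the graded line are positive (see the Appendix). At the second end of the line, we bridge each pair of slots with inductors of combined inductance
\begin{equation}\label{ind}
\mathcal L_m=\mu\,v_m^*/(\hat Cv^*)_m>0,
\end{equation}
where $\mu>0$ is free. They form a tapped inductor from the center conductor to each ground plane.

\paragraph{Mode analysis.}
The capacitance matrix is $(\epsilon_s+1)/2$ times its vacuum value. In quasi-TEM theory, all voltage patterns therefore travel at the same speed $v_0$. At distance $s$ from the open end, a mode of wavenumber $\beta$ has voltages $v\cos\beta s$ and enclosed currents $-iv_0\hat Cv\sin\beta s$. The termination requires
\begin{equation}
v\cos\beta d=v_0^2\beta\,\mathcal L\hat Cv\,\sin\beta d,\qquad\mathcal L={\rm diag}(\mathcal L_m).
\end{equation}
Each eigenvalue $\mu'>0$ of $\mathcal L\hat C$ thus gives modes at $\cot\beta d=v_0^2\mu'\beta$, and the lowest root decreases with $\mu'$.

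The matrix $\mathcal L\hat C$ has positive entries and, by Eq.~\eqref{ind}, the positive eigenvector $v^*$. By the Perron--Frobenius theorem, its eigenvalue $\mu$ is simple and is the largest. The graded pattern is therefore the nondegenerate fundamental symmetric mode. Interface energy and total electric energy both vary as $\cos^2\beta s$, so with ideal inductors this mode has exactly the participation of Eq.~\eqref{design}.

\section{Conclusion and outlook}

We have determined the minimum interface loss of a single-layer line to leading order, and have given a mask and a termination that attain it. The interface-limited quality factor can grow linearly with the width. At fixed resolution no layout grows faster, and a CPW falls short by a logarithmic factor.

The upper and lower bounds still differ by lower-order terms, which amount to a factor of about 2.3 for $\ell=350$\,nm and $u=5.3$. The cutoffs of Ref.~\cite{yaker} were calibrated on features much wider than the film is thick. Guard strips of 350\,nm in a 150\,nm film lie near the limit of the model, so Table~\ref{tab} should be checked with a solver that resolves the sidewalls \cite{gimbutas}. We have also neglected kinetic inductance, end capacitance, parasitics of the tapped inductor, finite substrate thickness, and bulk and package loss. These may reduce the gain and move the best width. A direct test would place graded and plain lines of equal width on one wafer.

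\appendix
\section{Stored energy of the graded line}

We prove $U\ge2K_*K_*'/c^2-2\sum_iW_i^+A_{N_i}$, together with Eq.~\eqref{A}.

\paragraph{Decomposition.}
Choose $f=\sqrt q=E_x-iE_y$ with $E_y>0$ on the center conductor. Moving to the right just above the real axis, $\arg f$ rises by $\pi/2$ at a pole and falls by $\pi/2$ at a zero. For $x>0$, it follows that $E_x>0$ in every slot, $E_y>0$ on the inner guard strips, and $E_y<0$ on the outer ones.

Put $\lambda_I=\int_I|f|\,dx$ for each slot or strip $I$. Let $V$ be the center potential, and let $\Phi$ be the total flux $\int E_y\,dx$ of the center conductor and all inner guard strips. Green's identity gives $U=\int\phi E_y\,dx$, where $\phi$ is the potential. An inner strip lies below $V$ by the voltages of the slots between it and the center. An outer strip lies above ground by the voltages of the slots between it and the ground plane. Hence
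\begin{equation}\label{split}
U=V\Phi-2\sum_{i=1}^2\sum_{(I,J)}\lambda_I\lambda_J,
\end{equation}
where $(I,J)$ runs over these pairs of a slot and a strip in grating $i$. Define $A_N$ as the same sum for the isolated field $\sqrt{G_N}$, with slot $I$ to the left of strip $J$. The outer grating is the mirror image of this arrangement, so the sum for grating $i$ is at most $W_i^+A_{N_i}$.

\paragraph{Voltage and flux.}
Continue $f$ by reflection and collapse the contour onto the real axis. This gives $|\oint f\,dz|=2V$ on the circle $|z-b|=b$. It gives $|\oint f\,dz|=2\Phi$ on a circle about the origin that passes through both main gaps.

Write $q=-\prod_j(z-x_j)^{-\nu_j}$, with $\nu_j=1$ at poles and $\nu_j=-1$ at zeros. Each circle, with center $z_0$, encloses two gratings. On it, up to a constant phase,
\begin{equation*}
f=\frac{e^{\zeta_0}}{z-z_0}\exp\sum_{p\ge1}\big[\xi_p(z-z_0)^{-p}+\zeta_p(z-z_0)^p\big],
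\end{equation*}
where
\begin{gather*}
\xi_p=\frac1{2p}\sum_{\rm in}\nu_j(x_j-z_0)^p,\qquad
\zeta_p=\frac1{2p}\sum_{\rm out}\nu_j(x_j-z_0)^{-p},\\
\zeta_0=-\frac12\sum_{\rm out}\nu_j\ln|x_j-z_0|.
\end{gather*}
The contour integral has modulus $2\pi e^{\zeta_0}$ times the constant term of the exponential. That term is a power series in $\xi_p$ and $\zeta_p$ with nonnegative coefficients. For $z_0=0$ the odd orders vanish. For $z_0=b$ the signs $(-1)^p$ cancel in it. The integral therefore increases with sums $\sum\nu_jF(x_j)$, where $F$ is $|x-z_0|^{\pm p}$ or $-\ln|x-z_0|$ and is convex on each grating involved.

Every zero lies midway between two poles. For one grating, convexity thus gives
\begin{equation*}
\sum_j\nu_jF(x_j)\ge\tfrac12[F(x_{\rm first})+F(x_{\rm last})]\ge F(x_{\rm center}).
\end{equation*}
So $V$ and $\Phi$ are at least their values $K_*'/c$ and $2K_*/c$ for the CPW with edges at $\pm a$ and $\pm c$.

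\paragraph{The isolated grating.}
Clearly $A_1=0$. Also
\begin{equation*}
A_2=\ell\Big(\int_0^1\sqrt{\frac{x}{1-x^2}}\,dx\Big)^2=\alpha\ell.
\end{equation*}
For general $N$, the primitive $\int\!\sqrt{G_N}\,dz=2\sqrt z+O(z^{-3/2})$ maps the half-plane onto a quadrant from which a staircase of area $A_N$ has been removed. Integrating over a half-disk of radius $R\to\infty$ therefore gives
\begin{equation*}
\iint|G_N|\,dA=\pi R-A_N+o(1).
\end{equation*}
Put $\eta=N\ell$ and $\Omega=|z^2-\eta^2|^{-1/2}$. The inequality $x\ge1+\ln x$ and Eq.~\eqref{Gid} give
\begin{equation}\label{jensen}
|G_N|\ge\Omega+\frac\Omega2\sum_n\ln\Big|1-\frac{\ell^2}{(z-s_n)^2}\Big|.
\end{equation}
By Feynman parametrization, $\Omega$ is the average of $\omega=(|z-s|^2+h^2)^{-1/2}$ over $t$ with the ${\rm Beta}(\frac14,\frac14)$ distribution. Here $s=(2t-1)\eta$ and $h=2\eta\sqrt{t(1-t)}$. We have $\iint\omega\,dA=\pi(R-h)+o(1)$, and the average of $\pi h$ is $\alpha\eta$.

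It remains to show that the second term of Eq.~\eqref{jensen} has a nonnegative integral. For real $x$, the mean of $\ln|z-x|$ on the half-circle $|z-s|=r$ is $\ln\max(r,|x-s|)$. The half-plane integral of $\omega\ln|1-\ell^2/(z-s_n)^2|$ is therefore $\Psi(s_n+\ell)+\Psi(s_n-\ell)-2\Psi(s_n)$, with
\begin{equation*}
\Psi(x)=\pi\int_0^{|x-s|}\frac{r}{\sqrt{r^2+h^2}}\ln\frac{|x-s|}{r}\,dr.
\end{equation*}
The derivative $\Psi'(x)=\pi(x-s)/[\sqrt{(x-s)^2+h^2}+h]$ is increasing, so this second difference is nonnegative. Hence $A_N\le\alpha N\ell$, and Eq.~\eqref{split} gives the stated bound on $U$.

\end{document}
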